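\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{{\rm G}}
\newcommand{\wA}{\widetilde{A}}
\newcommand{\wP}{\widetilde{\Psi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\title{The even centro-sectional Minkowski problem for real exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the even centro-sectional Minkowski problem for hyperplane sections and every real exponent $0<q<n$: the subspace mass inequality that Cai, Leng, Wu and Xi proved to be sufficient is also necessary. For sections of arbitrary dimension $m$, we give a sufficient condition for all $0<q<n$, and prove that it is necessary if $q<3$. We also show that if $2\leq m\leq q\leq n$ and $p>-n$, then balls are the only origin symmetric convex bodies with uniform $L_p$ centro-sectional measure. The main tool is a version of Anderson's inequality for non-integer powers, obtained from a dimensional reduction identity.
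\end{abstract}

\maketitle

\section{Introduction}

The centro-sectional measures of Cai, Leng, Wu, Xi \cite{CLWX25,CLWX26} are the first variations of the moments of the volume of a random central section of a convex body. B\"or\"oczky, Liu, You \cite{BLY26} introduced their $L_p$ versions, and solved the corresponding even Minkowski problem for $p>0$. This paper is mainly about the case $p=0$, where solvability depends on how much mass the given measure puts on subspaces.

We write $o$ for the origin of $\R^n$, $B^n$ for the unit ball, $\omega_n$ for its volume, $\HH^k$ for Hausdorff measure, and $\Pi_E$ for the orthogonal projection to a linear subspace $E$. The Haar probability measure on the Grassmannian $\G(n,m)$ is $\nu_{n,m}$, and $\G(V,m)$ and $\nu_{V,m}$ are the analogues inside a subspace $V$. Let $\mathcal{K}^n_{(o)}$ be the family of convex bodies with $o$ in their interior, and let $\mathcal{K}^n_e$ be the family of the $o$-symmetric ones. For $K\in\mathcal{K}^n_{(o)}$, we write $h_K$, $\varrho_K$ and $K^*$ for the support function, the radial function and the polar. For almost all $u\in S^{n-1}$, there is a unique exterior unit normal $\alpha_K(u)$ at $\varrho_K(u)u$. See Schneider \cite{Sch14} for background.

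For $m\in\{1,\ldots,n-1\}$, $q>0$ and $K\in\mathcal{K}^n_{(o)}$, let
$$
\wP_{m,q}(K)=\int_{\G(n,m)}\HH^m(K\cap\xi)^q\,d\nu_{n,m}(\xi).
$$
The centro-sectional measure $\wA_{m,q}(K,\cdot)$ on $S^{n-1}$ is given by
\begin{equation}
\label{A-def}
\int g\,d\wA_{m,q}(K,\cdot)=\int_{\G(n,m)}\HH^m(K\cap\xi)^{q-1}\int_{\xi\cap S^{n-1}}(g\circ\alpha_K)\,\varrho_K^m\,d\HH^{m-1}\,d\nu_{n,m}(\xi)
\end{equation}
for bounded Borel $g$. Its total mass is $m\wP_{m,q}(K)$. According to \cite{CLWX26}, if $\varphi$ is continuous and $K_t=\{x:\langle x,u\rangle\leq h_K(u)e^{t\varphi(u)}\ \forall u\in S^{n-1}\}$, then
\begin{equation}
\label{variation}
\left.\frac{d}{dt}\wP_{m,q}(K_t)\right|_{t=0}=q\int_{S^{n-1}}\varphi\,d\wA_{m,q}(K,\cdot).
\end{equation}
The $L_p$ centro-sectional measure is $d\wA_{m,q,p}(K,\cdot)=h_K^{-p}\,d\wA_{m,q}(K,\cdot)$.

\medskip
\noindent{\bf Even centro-sectional Minkowski problem.} {\it Which even measures on $S^{n-1}$ are of the form $\wA_{m,q}(K,\cdot)$ with $K\in\mathcal{K}^n_e$?}
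\medskip

For $m=1$, this is the even dual Minkowski problem of Huang, Lutwak, Yang, Zhang \cite{HLYZ16}. Its case $q=n$ is the logarithmic Minkowski problem, solved by B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ13}. For $1<q<n$, the sharp necessary condition is due to B\"or\"oczky, Henk, Pollehn \cite{BHP18}, and its sufficiency to Zhao \cite{Zha18} for integer $q$ and to B\"or\"oczky, Lutwak, Yang, Zhang, Zhao \cite{BLYZZ19} in general.

For $m\geq 2$, the equation is non-local. Cai, Leng, Wu, Xi \cite{CLWX25,CLWX26} proved that a solution exists for $0<q\leq n$ if each proper $k$-dimensional subspace carries less than $k/n$ of the total mass. For hyperplane sections, where $\wP_{n-1,q}(K)$ is the $q$th dual volume of the intersection body of $K$ up to a constant, they showed that the weaker condition \eqref{mass-hyperplane} below is sufficient. You \cite{You26} recently extended both existence results to mixed centro-section measures. Our main result is that \eqref{mass-hyperplane} is the exact answer.

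\begin{theorem}
\label{main}
Let $n\geq 3$, $0<q<n$, and let $\mu$ be a non-zero finite even Borel measure on $S^{n-1}$. There exists $K\in\mathcal{K}^n_e$ with $\wA_{n-1,q}(K,\cdot)=\mu$ if and only if
\begin{equation}
\label{mass-hyperplane}
\frac{\mu(E\cap S^{n-1})}{\mu(S^{n-1})}<\frac{k}{n-1}-\frac{\max\{0,k+q-n\}}{q(n-1)}
\end{equation}
for all $k\in\{1,\ldots,n-1\}$ and $E\in\G(n,k)$.
\end{theorem}

For sections of arbitrary dimension, we consider
\begin{equation}
\label{sigma}
\sigma_{m,q}(k)=\min_r\big(qr+(k-r)(m-r)\big),
\end{equation}
where $r$ runs through the integers with $\max\{0,k+m-n\}\leq r\leq\min\{k,m\}$.

\begin{theorem}
\label{general}
Let $2\leq m\leq n-1$, $0<q<n$, and let $\mu$ be a non-zero finite even Borel measure on $S^{n-1}$. If
\begin{equation}
\label{mass}
\frac{\mu(E\cap S^{n-1})}{\mu(S^{n-1})}<\frac{\sigma_{m,q}(k)}{mq}
\end{equation}
for all $k\in\{1,\ldots,n-1\}$ and $E\in\G(n,k)$, then $\mu=\wA_{m,q}(K,\cdot)$ for some $K\in\mathcal{K}^n_e$. If $m=n-1$ or $q<3$, then this condition is also necessary.
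\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item If $m=n-1$, then $r\in\{k-1,k\}$ in \eqref{sigma}, and \eqref{mass} is \eqref{mass-hyperplane}. Thus Theorem~\ref{general} contains Theorem~\ref{main}.
\item We expect that \eqref{mass} is always necessary, but we do not prove this for $2\leq m\leq n-2$ and $q\geq 3$.
\end{itemize}

Turning to uniqueness, the results of \cite{BLY26} require $p>mq$. For constant density, much more is true. The next theorem is a non-local counterpart of Firey's problem about the volume, for which see Brendle, Choi, Daskalopoulos \cite{BCD17} and Saroglou \cite{Sar22}.

\begin{theorem}
\label{Firey}
Let $2\leq m\leq n-1$, and let $q\in[m,n]$ or $q\in\{1,\ldots,n\}$. Assume that $\wA_{m,q,p}(K,\cdot)$ is a constant multiple of $\HH^{n-1}$, where either $K\in\mathcal{K}^n_e$ and $p>-n$, or $K\in\mathcal{K}^n_{(o)}$ and $p>1$. Then $K$ is a ball centered at $o$.
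\end{theorem}

For $m=1$, necessity is deduced in \cite{BHP18} from an inequality of the type of Anderson's theorem \cite{And55}. If $m\geq2$ and $q$ is an integer, then $\HH^m(K\cap\xi)^q$ is an integral over $q$-tuples of points, and the Brunn-Minkowski inequality can be applied for each tuple, as in Brascamp, Lieb, Luttinger \cite{BLL74}. There is no such expansion for other $q$. Our substitute is Lemma~\ref{reduction}, which writes the derivative of an integral over $\R^j$ as an integral over $\R^{3j}$ involving only $j+1$ derivatives. Hence the function $t^q$ behaves like an integer power as soon as $q\geq j$. Averaging over random flats then brings the dimension $j$ down to at most $q$. The idea of adding two dimensions for each variable is borrowed from the dimensional reduction of Parisi and Sourlas, in the form given by Brydges, Imbrie \cite{BrI03}. For $j=1$, the condition on the derivatives is the supermodularity familiar from rearrangement theory (see Burchard, Hajaiej \cite{BuH06}).

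Section~\ref{secintegral} collects the integral formulas that we need, and Section~\ref{secAnderson} proves the inequality for real powers. The necessity of \eqref{mass} is shown in Section~\ref{secmass}, and Theorems~\ref{main} and \ref{general} are proved in Section~\ref{secproof}. Section~\ref{secFirey} is devoted to Theorem~\ref{Firey}.

\section{Integral formulas for subspaces and flats}
\label{secintegral}

All integrands in this section are non-negative Borel functions. First, if $e\in S^{n-1}$ and we write $W=V+\R e$ for $V\in\G(e^\bot,m)$, then
\begin{equation}
\label{fibration}
\int_{\G(n,m)}f\,d\nu_{n,m}=c\int_{\G(e^\bot,m)}\int_{W\cap S^{n-1}}f(W\cap u^\bot)\,|\langle u,e\rangle|^{n-1-m}\,d\HH^m(u)\,d\nu_{e^\bot,m}(V)
\end{equation}
for a constant $c=c(n,m)>0$. Indeed, both measures are invariant under the stabilizer of $e$ in $O(n)$, which is transitive on the subspaces at a given distance from $e$. For both, the square of this distance has the Beta distribution with parameters $(\frac{n-m}2,\frac m2)$.

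Next, let $W=Y\oplus N$ be an orthogonal decomposition of an $(m+1)$-dimensional subspace with $Y,N\neq\{o\}$. Almost all $u\in W\cap S^{n-1}$ are of the form $u=(e-z)/\sqrt{1+\|z\|^2}$ with $e\in N\cap S^{n-1}$ and $z\in Y$, and
\begin{equation}
\label{chart}
d\HH^m(u)=(1+\|z\|^2)^{-\frac{m+1}2}\,dz\,de.
\end{equation}
Here $de$ is Hausdorff measure on $N\cap S^{n-1}$, which is the counting measure if $\dim N=1$. For a compact convex $M\subset W$, we have
\begin{align}
\label{section}
\HH^m(M\cap u^\bot)&=\sqrt{1+\|z\|^2}\int_Yg_e(y,\langle y,z\rangle)\,dy,\\
\nonumber
g_e(y,t)&=\HH^{\dim N-1}\big(\{w\in N\cap e^\bot:y+te+w\in M\}\big).
\end{align}

We write an affine $j$-flat in $\R^\ell$ as $z_0+V$, where $V\in\G(\ell,j)$ and $z_0\in V^\bot$, and set $A=1+\|z_0\|^2$.

\begin{lemma}
\label{flats}
For $1\leq j\leq\ell$, there is a measure $\mathfrak m$ on the affine $j$-flats of $\R^\ell$ such that if $s>0$, $\beta\in\R$ and $\theta=\beta+j-\ell$, then
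$$
\int_{\R^\ell}f(z)(s^2+\|z\|^2)^{-\frac\beta2}\,dz=\int\int_Vf(sz_0+v)(s^2A+\|v\|^2)^{-\frac\theta2}\,dv\,d\mathfrak m.
$$
\end{lemma}
\begin{proof}
By scaling, we may assume that $s=1$. Identify $\R^\ell$ with $\R^\ell\times\{1\}\subset\R^{\ell+1}$. A uniform random line through $o$ meets $\R^\ell$ in a point with density proportional to $(1+\|z\|^2)^{-\frac{\ell+1}2}$. This line can be generated by choosing a uniform $(j+1)$-dimensional subspace, and then a uniform line in it. If the subspace meets $\R^\ell$ in $z_0+V$, then the conditional density of the point $z_0+v$ is a constant multiple of $A^{\frac12}(A+\|v\|^2)^{-\frac{j+1}2}$. We compute the expectation of $f(z)(1+\|z\|^2)^{\frac{\ell+1-\beta}2}$ in these two ways, using $1+\|z_0+v\|^2=A+\|v\|^2$, and absorb $A^{\frac12}$ and the constants into $\mathfrak m$.
\end{proof}

Finally, we recall Harish-Chandra's estimate for spherical functions (see Gangolli, Varadarajan \cite{GaV88}, Section~4.6). For an invertible matrix $T$, let $d_i(T)$ be the distance of its $i$th column from the span of the preceding ones, and let $\rho_i=\frac{n+1}2-i$. If $\lambda\in\R^n$ has decreasing rearrangement $\lambda^*$, and $T={\rm diag}(e^{t_1},\ldots,e^{t_n})$ with $t_1\geq\ldots\geq t_n=0$, then
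\begin{equation}
\label{HC}
\int_{O(n)}\prod_{i=1}^nd_i(TU)^{\lambda_i-\rho_i}\,dU\leq C(1+t_1)^C\exp\sum_{i=1}^n(\lambda_i^*-\rho_i)t_i,
\end{equation}
where $dU$ is the Haar probability measure and $C$ depends only on $n$.

\begin{lemma}
\label{ellipsoid}
If $q>0$, and $\mathcal E$ is an $o$-symmetric ellipsoid with semi-axes $a_1\leq\ldots\leq a_n=1$, then for some $C=C(n,m,q)$, we have
$$
\wP_{m,q}(\mathcal E)\leq C(1+|\log a_1|)^C\prod_{k=1}^{n-1}\left(\frac{a_k}{a_{k+1}}\right)^{\sigma_{m,q}(k)}.
$$
\end{lemma}
\begin{proof}
We may assume that $\mathcal E=T^{-1}B^n$ with $t_i=-\log a_i$. If $\xi$ is spanned by the first $m$ columns of $U\in O(n)$, then $\HH^m(\mathcal E\cap\xi)=\omega_m/\prod_{i\leq m}d_i(TU)$. Thus we apply \eqref{HC} with $\lambda_i=\rho_i-q$ for $i\leq m$ and $\lambda_i=\rho_i$ for $i>m$. The $k$ largest entries of $\lambda$ are $\lambda_1,\ldots,\lambda_r,\lambda_{m+1},\ldots,\lambda_{m+k-r}$ for some $r$ as in \eqref{sigma}. For any such $r$, the sum of these entries is $\sum_{i\leq k}\rho_i-qr-(k-r)(m-r)$. Hence $\sum_{i\leq k}(\lambda^*_i-\rho_i)=-\sigma_{m,q}(k)$, and summation by parts completes the proof.
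\end{proof}

\section{Anderson's inequality for real powers}
\label{secAnderson}

Let $j,L\geq1$, and let $(y_i,a_i)\in\R^j\times\R$ for $i=1,\ldots,L+j$, where $y_{L+1},\ldots,y_{L+j}$ is the standard basis and $a_{L+1}=\ldots=a_{L+j}=0$. For $s\in\R$ and $z,z',z''\in\R^j$, we define $r(s,z,z',z'')\in[0,\infty)^{L+j}$ by
$$
r_i=(\langle y_i,z\rangle-sa_i)^2+\langle y_i,z'\rangle^2+\langle y_i,z''\rangle^2.
$$
For a set $I$ of $j+1$ indices, let $\Delta_I$ be the determinant of the vectors $(y_i,a_i)$, $i\in I$, and let $\partial_I=\prod_{i\in I}(-\partial/\partial r_i)$.

\begin{lemma}
\label{reduction}
Let $H(r)=H_0(r_1,\ldots,r_L)e^{-\kappa(r_{L+1}+\ldots+r_{L+j})}$, where $\kappa>0$, and $H_0\in C^\infty(\R^L)$ and all its derivatives are bounded on $[0,\infty)^L$. Then
\begin{multline}
\label{reduction-eq}
\frac{d}{ds}\int_{\R^j}H\big(r(s,z,o,o)\big)\,dz\\
=-\frac{2s}{\pi^j}\sum_{\#I=j+1}\Delta_I^2\int_{\R^{3j}}(\partial_IH)\big(r(s,z,z',z'')\big)\,dz\,dz'\,dz''.
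\end{multline}
\end{lemma}
\begin{proof}
First, let $H(r)=e^{-\sum\lambda_ir_i}$, where $\lambda_i>0$ for $i\leq L$ and $\lambda_i=\kappa$ for $i>L$. Consider the matrices
$$
M=\sum_i\lambda_i\,y_i\otimes y_i\mbox{ \ and \ }\widehat M=\sum_i\lambda_i\,(y_i,a_i)\otimes(y_i,a_i).
$$
The minimum over $z$ of $\sum\lambda_i(\langle y_i,z\rangle-sa_i)^2$ is $s^2\det\widehat M/\det M$. Therefore the integral on the left of \eqref{reduction-eq} is
$$
J(s)=\pi^{\frac j2}(\det M)^{-\frac12}\exp\big(-s^2\det\widehat M/\det M\big).
$$
The integral on the right is $\pi^j(\det M)^{-1}J(s)\prod_{i\in I}\lambda_i$. By the Cauchy-Binet formula, $\sum_I\Delta_I^2\prod_{i\in I}\lambda_i=\det\widehat M$, and hence \eqref{reduction-eq} holds.

The integrands contain the factors $e^{-\kappa\|z\|^2}$ and $e^{-\kappa(\|z\|^2+\|z'\|^2+\|z''\|^2)}$, respectively. Thus both sides are holomorphic in $\lambda_1,\ldots,\lambda_L$ for ${\rm Re}\,\lambda_i>0$, and continuous for ${\rm Re}\,\lambda_i\geq0$. It follows that \eqref{reduction-eq} holds for purely imaginary $\lambda_1,\ldots,\lambda_L$, and by Fourier inversion, for all compactly supported smooth $H_0$. In general, we multiply $H_0$ by $\chi(\cdot/R)$, where $\chi$ is a smooth compactly supported function equal to $1$ near $o$, and use dominated convergence as $R\to\infty$.
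\end{proof}

For a finite Borel measure $\tau$ on $\R^j\times\R\times[0,\infty)$, $s\in[0,1]$ and $z\in\R^j$, we define
\begin{equation}
\label{Gs}
G_s(z)=\tau\big(\{(y,a,b):|\langle y,z\rangle-sa|\leq b\}\big).
\end{equation}
This is a mixture of indicator functions of slabs, which move towards the origin as $s$ decreases.

\begin{prop}
\label{Anderson}
Let $q\geq j$, or let $q$ be a positive integer. If $A>0$, $\theta\geq0$ and $s\in[0,1]$, then
$$
\int_{\R^j}G_s(z)^q(A+\|z\|^2)^{-\frac\theta2}\,dz\geq\int_{\R^j}G_1(z)^q(A+\|z\|^2)^{-\frac\theta2}\,dz.
$$
\end{prop}
\begin{proof}
The weight is a positive mixture of the functions $e^{-\kappa\|z\|^2}$, $\kappa>0$, if $\theta>0$, and their increasing limit if $\theta=0$. So we may replace it by $e^{-\kappa\|z\|^2}$.

We may assume that $\tau$ is a probability measure, and approximate it by the empirical measures of an independent sample. By the law of large numbers and Fubini's theorem, almost surely the corresponding functions tend to $G_s$ and $G_1$ almost everywhere. By dominated convergence, it is therefore enough to consider the uniform measure on finitely many points $(y_i,a_i,b_i)$, $i=1,\ldots,L$.

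Let $\varepsilon>0$, and let $\chi_i:\R\to[0,1]$ be smooth and non-increasing, equal to $1$ on $(-\infty,b_i^2]$ and to $0$ on $[b_i^2+\varepsilon,\infty)$. We apply Lemma~\ref{reduction} with
$$
H_0(r_1,\ldots,r_L)=\Big(\varepsilon+\frac1L\sum_{i=1}^L\chi_i(r_i)\Big)^q.
$$
If $I$ contains exactly $l$ indices that are at most $L$, then $\partial_IH$ is a non-negative function multiplied by $q(q-1)\cdots(q-l+1)$. This product is non-negative, as $l\leq j+1$. By \eqref{reduction-eq}, the integral of $H(r(s,z,o,o))$ is non-increasing for $s\geq0$. Now let $\varepsilon\to0$.
\end{proof}

If the weight is rescaled together with the slabs, then the condition on $q$ can be relaxed.

\begin{coro}
\label{scaled}
Let $G_s$ be as in \eqref{Gs} on $\R^\ell$, let $\beta>0$ and $q\geq\max\{1,\ell-\beta+1\}$, and let
$$
J(s)=\int_{\R^\ell}G_s(z)^q(s^2+\|z\|^2)^{-\frac\beta2}\,dz.
$$
If $0<J(1)<\infty$, then there is $c>0$ such that $J(s)\geq J(1)+c(1-s)$ for $s\in(0,1)$.
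\end{coro}
\begin{proof}
Let $j=\min\{\ell,\lfloor q\rfloor\}$ and $\theta=\beta+j-\ell$. We have $\theta>0$, because either $j=\ell$, or $j>q-1\geq\ell-\beta$. On a $j$-flat $z_0+V$, the function $v\mapsto G_s(sz_0+v)$ is again of the form \eqref{Gs}, with $(y,a,b)$ replaced by $(\Pi_Vy,a-\langle y,z_0\rangle,b)$. Thus Lemma~\ref{flats} and Proposition~\ref{Anderson} give
$$
J(s)\geq\int\int_VG_1(z_0+v)^q(s^2A+\|v\|^2)^{-\frac\theta2}\,dv\,d\mathfrak m,
$$
with equality if $s=1$. The claim follows, since the convexity of $t^{-\theta/2}$ yields
\[
(s^2A+\|v\|^2)^{-\frac\theta2}\geq(A+\|v\|^2)^{-\frac\theta2}\left(1+\frac{\theta A(1-s^2)}{2(A+\|v\|^2)}\right).\qedhere
\]
\end{proof}

\section{The centro-sectional measure of a subspace}
\label{secmass}

Throughout this section, we fix $m,k\in\{1,\ldots,n-1\}$, $K\in\mathcal{K}^n_e$ and $E\in\G(n,k)$. Consider the cylinder $Z=K+E^\bot$. For $\xi\in\G(n,m)$ and $s\in(0,1]$, let
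\begin{align*}
F_s(\xi)&=\HH^m(K\cap sZ\cap\xi),\qquad F(\xi)=F_1(\xi)=\HH^m(K\cap\xi),\\
D(\xi)&=\int_{\xi\cap S^{n-1}}\mathbf 1_{\partial Z}\big(\varrho_K(u)u\big)\varrho_K(u)^m\,d\HH^{m-1}(u).
\end{align*}
The radial function of $K\cap sZ$ is $\min\{\varrho_K,s\varrho_Z\}$, and hence
\begin{equation}
\label{D-derivative}
s^mF\leq F_s\leq F\mbox{ \ and \ }D=\lim_{s\to1^-}\frac{F-F_s}{1-s}.
\end{equation}
A point of $\partial K$ lies in $\partial Z$ if and only if it has an exterior normal in $E$. Therefore \eqref{A-def} gives
\begin{equation}
\label{A-of-E}
\wA_{m,q}(K,E\cap S^{n-1})=\int_{\G(n,m)}F^{q-1}D\,d\nu_{n,m}.
\end{equation}

The key estimate is about the hyperplanes of a fixed $(m+1)$-dimensional subspace.

\begin{lemma}
\label{hyperplanes}
Let $W\in\G(n,m+1)$, and let $N\subset W\cap E^\bot$ be a subspace of dimension $d\in\{1,\ldots,m\}$. For $\gamma\geq0$, let $\eta$ be the image of the measure $\|\Pi_Nu\|^\gamma\,d\HH^m(u)$ on $W\cap S^{n-1}$ under $u\mapsto W\cap u^\bot$. If $1\leq q<m+1+\gamma$, then
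$$
q\int F^{q-1}D\,d\eta<\big(q(m-d)+d+\gamma\big)\int F^q\,d\eta.
$$
\end{lemma}
\begin{proof}
Let $Y=W\cap N^\bot$, $\ell=\dim Y=m+1-d$ and $\beta=m+1+\gamma-q>0$. We write $C=\Pi_Y(K\cap W)$, and use the function $g_e$ of \eqref{section} for $M=K\cap W$. Since $sC+N\subset sZ$, formulas \eqref{chart} and \eqref{section} give
$$
\int F_s^q\,d\eta\geq\int_{N\cap S^{n-1}}\int_Y\Big(\int_{sC}g_e(y,\langle y,z\rangle)\,dy\Big)^q(1+\|z\|^2)^{-\frac\beta2}\,dz\,de,
$$
with equality if $s=1$. We replace $y$ by $sy$ and $z$ by $z/s$. With $\kappa=\ell q-\ell+\beta=q(m-d)+d+\gamma$, we obtain
\begin{equation}
\label{rescaled}
s^{-\kappa}\int F_s^q\,d\eta\geq\int_{N\cap S^{n-1}}\int_Y\Big(\int_Cg_e(sy,\langle y,z\rangle)\,dy\Big)^q(s^2+\|z\|^2)^{-\frac\beta2}\,dz\,de.
\end{equation}

Fix $e$. By Brunn's theorem, the sets $\{g_e\geq\lambda\}\subset Y\times\R$, $\lambda>0$, are compact, convex and $o$-symmetric. For each $(y,\lambda)\in C\times(0,\infty)$ such that $\{t:g_e(y,t)\geq\lambda\}$ is non-empty, we write this interval as $[a-b,a+b]$. The interval belonging to $(-y,\lambda)$ is then $[-a-b,-a+b]$. Taking the convex combination with coefficients $\frac{1+s}2$ and $\frac{1-s}2$ shows that
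$$
g_e(sy,t)\geq\lambda\mbox{ \ whenever }|t-sa|\leq b.
$$
Let $\tau$ be the image of Lebesgue measure on these pairs $(y,\lambda)$ under $(y,\lambda)\mapsto(y,a,b)$. The function $G_s$ of \eqref{Gs} on $Y$ satisfies
$$
\int_Cg_e(sy,\langle y,z\rangle)\,dy\geq G_s(z),
$$
with equality if $s=1$. Hence the integral over $Y$ in \eqref{rescaled} is at least the function $J_e(s)$ of Corollary~\ref{scaled}, again with equality if $s=1$.

We have $\ell-\beta+1=q-d-\gamma+1\leq q$. In addition, $0<J_e(1)<\infty$, because $\sqrt{1+\|z\|^2}\,G_1(z)$ is the volume of a central section of $K$, and $q+\beta>\ell$. Corollary~\ref{scaled} and Fatou's lemma now yield
$$
\liminf_{s\to1^-}\frac1{1-s}\Big(s^{-\kappa}\int F_s^q\,d\eta-\int F^q\,d\eta\Big)>0.
$$
By \eqref{D-derivative} and dominated convergence, the left hand side is $\kappa\int F^q\,d\eta-q\int F^{q-1}D\,d\eta$.
\end{proof}

\begin{prop}
\label{necessary}
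The inequality
\begin{equation}
\label{necessary-eq}
q\,\wA_{m,q}(K,E\cap S^{n-1})<\big(qr+(k-r)(m-r)\big)\wP_{m,q}(K)
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(i)] $r=\min\{k,m\}$ and $q>0$;
\item[(ii)] $r=\min\{k,m\}-1$ and $1\leq q<\max\{k,m\}+1$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), let $r(\xi)\leq\min\{k,m\}$ be the codimension of $\xi\cap E^\bot$ in $\xi$. By Brunn's theorem and symmetry, the volumes of the sections of $K\cap\xi$ parallel to $\xi\cap E^\bot$ do not increase along rays from $o$. Fubini's theorem gives $F_s(\xi)\geq s^{r(\xi)}F(\xi)$, and hence $D(\xi)\leq r(\xi)F(\xi)$. If $\dim(\xi_0\cap E^\bot)=\min\{m,n-k\}$, then $r(\xi_0)<\min\{k,m\}$. Now $F$ is continuous, and $D$ is upper semicontinuous as $\partial Z$ is closed. Therefore $D\leq\min\{k,m\}F$ holds everywhere, and is strict in a neighborhood of $\xi_0$. We conclude (i) from \eqref{A-of-E}.

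For (ii), we choose $\xi\in\G(n,m)$ by first taking a uniform subspace $\zeta$ of dimension $\max\{k,m\}+1$, and then a uniform $\xi\in\G(\zeta,m)$. For almost all $\zeta$, the subspace $N=\zeta\cap E^\bot$ has dimension $\dim\zeta-k$.

\medskip
\noindent{\bf Case 1.} $k\leq m$.

We apply Lemma~\ref{hyperplanes} with $W=\zeta$, $d=m+1-k$ and $\gamma=0$. The constant is $q(k-1)+m-k+1$, and integration over $\zeta$ gives \eqref{necessary-eq}.

\medskip
\noindent{\bf Case 2.} $k>m$.

Here $\dim\zeta=k+1$ and $N=\R e$ for a unit vector $e$. By \eqref{fibration} applied inside $\zeta$, the measure $\nu_{\zeta,m}$ is a mixture of measures $\eta$ as in Lemma~\ref{hyperplanes}, with $d=1$ and $\gamma=k-m$. We have $q<k+1=m+1+\gamma$, and the constant is $q(m-1)+k-m+1$. Integration over $W$ and $\zeta$ gives \eqref{necessary-eq}.
\end{proof}

\section{The proofs of Theorem~\ref{main} and Theorem~\ref{general}}
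\label{secproof}

As remarked in the introduction, it is enough to prove Theorem~\ref{general}.

\begin{proof}[Necessity]
Let $m=n-1$ or $q<3$. Write $f(r)=qr+(k-r)(m-r)$ and $r_0=\min\{k,m\}$, so that
$$
f(r-1)-f(r)=|k-m|+2(r_0-r)+1-q.
$$
If $q\leq1$, then the minimum in \eqref{sigma} is attained at $r_0$. If $q<3$, then it is attained at $r_0$ or $r_0-1$, and if $m=n-1$, then these are the only admissible values. In all cases, $q<\max\{k,m\}+1$. Since the total mass of $\wA_{m,q}(K,\cdot)$ is $m\wP_{m,q}(K)$, Proposition~\ref{necessary} yields \eqref{mass}.
\end{proof}

\begin{proof}[Sufficiency]
We use the variational method of \cite{BLYZ13}. By homogeneity, we may assume that $\mu$ is a probability measure. We maximize the continuous and dilation invariant functional
$$
\Phi(K)=\frac1{mq}\log\wP_{m,q}(K)-\int_{S^{n-1}}\log h_K\,d\mu
$$
on $\mathcal{K}^n_e$. Let $K_l$ be a maximizing sequence. By John's theorem, after rescaling we have $\mathcal E_l\subset K_l\subset\sqrt n\,\mathcal E_l$ for an $o$-symmetric ellipsoid $\mathcal E_l$ with semi-axes $a_{1,l}\leq\ldots\leq a_{n,l}=1$. We may assume that the directions of these axes tend to an orthonormal basis $e_1,\ldots,e_n$.

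For $0<\delta<n^{-1/2}$ and $k=0,\ldots,n$, let
$$
\Omega_k=\{u\in S^{n-1}:|\langle u,e_i\rangle|<\delta\mbox{ for all }i>k\},
$$
so that $\emptyset=\Omega_0\subset\ldots\subset\Omega_n=S^{n-1}$. As $\delta\to0$, the set $\Omega_k$ decreases to $S^{n-1}\cap{\rm lin}\{e_1,\ldots,e_k\}$. By \eqref{mass}, we can fix $\delta,\varepsilon>0$ such that $\mu(\Omega_k)\leq\frac{\sigma_{m,q}(k)}{mq}-\varepsilon$ for $k=1,\ldots,n-1$. If $l$ is large, then $h_{K_l}\geq\frac\delta2\,a_{k,l}$ on $\Omega_k\backslash\Omega_{k-1}$, and summation by parts gives
$$
\int_{S^{n-1}}\log h_{K_l}\,d\mu\geq\log\frac\delta2+\sum_{k=1}^{n-1}\mu(\Omega_k)\log\frac{a_{k,l}}{a_{k+1,l}}.
$$
Together with Lemma~\ref{ellipsoid}, this shows that
$$
\Phi(K_l)\leq C+C\log(1+|\log a_{1,l}|)+\varepsilon\log a_{1,l}
$$
for some $C$ independent of $l$. Thus $a_{1,l}$ is bounded away from zero, and the Blaschke selection theorem provides a maximizer $K\in\mathcal{K}^n_e$.

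Let $\varphi$ be even and continuous, and let $K_t$ be as in \eqref{variation}. Since $h_{K_t}\leq h_Ke^{t\varphi}$ and $\Phi(K_t)\leq\Phi(K)$, the function $\frac1{mq}\log\wP_{m,q}(K_t)-t\int\varphi\,d\mu$ has a maximum at $t=0$. As both $\mu$ and $\wA_{m,q}(K,\cdot)$ are even, \eqref{variation} implies that $\wA_{m,q}(K,\cdot)=m\wP_{m,q}(K)\,\mu$. A suitable dilate of $K$ is a solution.
\end{proof}

\section{Uniqueness for constant density, and the proof of Theorem~\ref{Firey}}
\label{secFirey}

We test the equation along continuous Steiner symmetrization. This strategy is used by Saroglou \cite{Sar22} for the volume, and by Milman, Shabelman, Yehudayoff \cite{MSY25} for intersection bodies.

\begin{proof}[Proof of Theorem~\ref{Firey}]
It is enough to show that $K$ is symmetric through $e^\bot$ for every $e\in S^{n-1}$. Let $a(y)$ be the height of the midpoint, and $2b(y)$ the length, of the chord of $K$ over $y\in\Pi_{e^\bot}K$. For $s\in[0,1]$, consider the convex body
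$$
K_s=\{y+te:y\in\Pi_{e^\bot}K,\ |t-sa(y)|\leq b(y)\}.
$$
We write $h_s=h_{K_s}$ and $h=h_1=h_K$, and note that $h_s-h=O(1-s)$ uniformly on $S^{n-1}$.

By \eqref{fibration}, \eqref{chart} and \eqref{section}, $\wP_{m,q}(K_s)$ is a constant multiple of the average over $V\in\G(e^\bot,m)$ of
$$
\int_V\HH^m\big(\{y\in V\cap\Pi_{e^\bot}K:|\langle y,z\rangle-sa(y)|\leq b(y)\}\big)^q(1+\|z\|^2)^{-\frac{n-q}2}\,dz.
$$
Proposition~\ref{Anderson} with $j=m$ gives $\wP_{m,q}(K_s)\geq\wP_{m,q}(K)$. On the other hand, $\varrho_{K_s}\leq\varrho_K\cdot(h_s/h)\circ\alpha_K$ almost everywhere, so Taylor's formula and \eqref{A-def} give
$$
\wP_{m,q}(K_s)\leq\wP_{m,q}(K)+q\int_{S^{n-1}}\frac{h_s-h}h\,d\wA_{m,q}(K,\cdot)+O\big((1-s)^2\big).
$$
Since $d\wA_{m,q}(K,\cdot)$ is a positive multiple of $h^p\,d\HH^{n-1}$, we deduce that
\begin{equation}
\label{stationary}
\Gamma(s):=\int_{S^{n-1}}\frac{h^p-h_s^p}p\,d\HH^{n-1}\leq C(1-s)^2
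\end{equation}
for some $C$ and all $s$ close to $1$. If $p=0$, then the integrand means $\log(h/h_s)$.

\medskip
\noindent{\bf Case 1.} $p>1$.

Let $\bar h$ be the support function of the reflection of $K$ through $e^\bot$. We have $h_s\leq sh+(1-s)\frac{h+\bar h}2$, and therefore
$$
p\,\Gamma(s)\geq(1-s)\int_{S^{n-1}}\left(\frac{h^p+\bar h^p}2-\Big(\frac{h+\bar h}2\Big)^p\right)d\HH^{n-1}.
$$
Now \eqref{stationary} and the strict convexity of $t^p$ force $h=\bar h$.

\medskip
\noindent{\bf Case 2.} $p>-n$ and $K=-K$.

Polar coordinates give
\begin{equation}
\label{layers}
\Gamma(s)=(n+p)\int_0^\infty\big(\HH^n(K_s^*\cap rB^n)-\HH^n(K^*\cap rB^n)\big)r^{-n-p-1}\,dr.
\end{equation}
For $x\in e^\bot$, we have $x+te\in K_s^*$ if and only if $\langle x,y\rangle+tsa(y)+|t|b(y)\leq1$ for all $y\in\Pi_{e^\bot}K$. Let $P_t=\{x\in e^\bot:x+te\in K^*\}$. As $a$ is odd and $b$ is even, it follows, as in Meyer, Pajor \cite{MeP90}, that
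$$
\tfrac{1+s}2P_t-\tfrac{1-s}2P_t+te\subset K_s^*.
$$
For $r>|t|$, let $Q=P_t\cap\sqrt{r^2-t^2}\,B^n$ and $Q'=\frac12(Q-Q)$. The section of $K_s^*\cap rB^n$ at height $t$ contains $sQ+(1-s)Q'+te$. Write $|\cdot|$ for $\HH^{n-1}$. If $|Q|>0$, then the Brunn-Minkowski inequality yields $|Q'|\geq|Q|$ and
$$
|sQ+(1-s)Q'|-|Q|\geq|Q|^s|Q'|^{1-s}-|Q|\geq(1-s)|Q|\log\frac{|Q'|}{|Q|}.
$$
By \eqref{stationary} and \eqref{layers}, we have $|Q'|=|Q|$ for almost all $(t,r)$ with $|Q|>0$. The equality case of the Brunn-Minkowski inequality shows that these $Q$ are centrally symmetric.

Thus for almost all $t$ with $|P_t|>0$, the body $P=P_t$ has the following property: $P\cap RB^n$ has a center of symmetry for almost all $R$ between $\min_{x\in P}\|x\|$ and $\max_{x\in P}\|x\|$. The relative boundary of $P\cap RB^n$ contains an open piece of the sphere $e^\bot\cap RS^{n-1}$. If the center is not $o$, then reflecting this piece shows that the relative boundary of $P$ contains an open piece of another sphere of radius $R$. Since $\dim e^\bot\geq2$, such pieces are disjoint for different $R$, so this happens for at most countably many $R$. Letting $R\to\max_{x\in P}\|x\|$ through the remaining values, we obtain $P_t=-P_t=P_{-t}$. Hence $K^*$, and in turn $K$, is symmetric through $e^\bot$.
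\end{proof}

\end{document}
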